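\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Pet}{Petru\v{c}e\c{n}a}
\title{Placing a unit ball with less memory and less time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\Pet{} recently showed how to place a closed unit ball on the most of \(N\)
sites, in fixed dimension \(D\ge2\), with \(O(N^D)\) time and \(O(N)\) extra
words on a real random-access machine. We improve each resource with a
deterministic algorithm. For arbitrary real sites with nonnegative weights,
\(O(N^{1/D})\) words suffice for the same running time. For rational sites
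with \(O(\log N)\)-bit coordinates, we find an optimal ball in
\(N^D(\log\log N)^{O(1)}/\log^{D-1}N\) time and linear memory. For arbitrary
real sites, this time gives a ball of radius \(1+N^{-a}\), for any fixed
\(a\), that covers at least as many sites as the best unit ball. Both
algorithms use a hierarchical cutting for spheres with \(O(r^D)\) cells, each
met by at most \(N/r\) spheres, which we construct in every dimension. An exact
\(o(N^D)\) algorithm for every real input remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}
A beekeeper has one hive, and her bees fly at most a kilometre. The positions
of the flowers are carved on a long wall, which she may read as often as she
likes. Her own notebook is small, and spring is close. Where should the hive go?

Let \(P\) be a set of \(N\) points in \(\R^D\), the \emph{sites}. Write
\(M(P)\) for the largest number of sites in one closed unit ball.
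\Pet~\cite[Theorem~1.1]{Pet} finds such a ball in \(O(N^D)\) time and \(O(N)\)
extra words. That paper ends by asking whether \(O(N^D/\log N)\) time is
possible in linear workspace. Table~\ref{tab:prior} compares the bounds.

\begin{table}[ht]
\centering\small
\caption{Deterministic worst-case bounds for exact placement. The algorithm of
De et al.\ rearranges its input.}\label{tab:prior}
\begin{tabular}{@{}lllll@{}}
\toprule
Authors & Year & Sites & Time & Extra words\\
\midrule
Chazelle, Lee~\cite{CL} & 1986 & real, \(D=2\) & \(O(N^2)\) & \(O(N^2)\)\\
De, Nandy, Roy~\cite{DNR} & 2014 & real, \(D=2\) & \(O(N^2\log N)\) & \(O(1)\) if writable\\
\Pet~\cite{Pet} & 2026 & real & \(O(N^D)\) & \(O(N)\)\\
Theorem~\ref{thm:space} & 2026 & real & \(O(N^D)\) & \(O(N^{1/D})\)\\
Theorem~\ref{thm:time} & 2026 & \(O(\log N)\) bits &
 \(N^D(\log\log N)^{O(1)}/\log^{D-1}N\) & \(O(N)\)\\
\bottomrule
\end{tabular}
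\end{table}

We use the real RAM of~\cite{Pet}. Arithmetic, square roots, comparisons and
indexed accesses cost one step each. There is no floor on reals and no advice.
The input is read-only and the output is write-only. An index is an integer of
\(O(\log N)\) bits. Theorem~\ref{thm:time} uses ordinary integer arithmetic on
indices, including division with remainder, but turns a real into an index only
by comparisons. Constants may depend on \(D\) and on the exponent \(a\) below.
We assume throughout that \(N\) exceeds a suitable constant.

\begin{theorem}\label{thm:space}
Given \(N\) real sites with nonnegative weights in fixed dimension \(D\ge2\), a
deterministic algorithm finds a closed unit ball of maximum covered weight in
\(O(N^D)\) time and \(O(N^{1/D})\) extra words. It returns the centre, the
weight and the covered indices. More generally, there is a constant \(\beta\)
such that, for \(\log^\beta N\le s\le N\), it can run in \(O(s)\) extra words
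and \(O(N^D+N^{D+1}/s^D)\) time.
\end{theorem}

\begin{theorem}\label{thm:time}
Fix \(D\ge2\) and \(a\ge1\). Each of the following tasks has a deterministic
algorithm using \(O(N)\) extra words and time
\[
   \frac{N^D(\log\log N)^{O(1)}}{\log^{D-1}N}.
\]
\begin{enumerate}
\item[(i)] For arbitrary real sites, find a closed ball of radius at most
\(1+N^{-a}\) that covers at least \(M(P)\) sites.
\item[(ii)] For sites whose coordinates are fractions with numerators and
denominators at most \(N^a\) in absolute value, find a closed unit ball that
covers exactly \(M(P)\) sites, and list those sites.
\end{enumerate}
\end{theorem}

Part (ii) answers the question of~\cite{Pet} for these inputs in every dimension
\(D\ge3\), with room to spare. In the plane it misses the requested bound by a
power of \(\log\log N\). For real sites, part (i) gives a certified exact answer
unless the radius is very close to one of \(N\) critical values
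(Corollary~\ref{cor:real}). We do not obtain \(o(N^D)\) time for \emph{every}
real input.

\medskip\noindent\textit{Why leave the plane?} The algorithm of~\cite{Pet}
keeps \(D-2\) sites on the boundary of the ball and solves the remaining planar
problem. A planar subproblem with \(g\) sites accounts for about \(g^2\)
candidate centres. We cut the full space of centres, so a subproblem with \(g\)
sites accounts for about \(g^D\). For \(g=N^{1/D}\), this pays for a fresh scan
of the input, and longer lists never have to be stored. For \(g\) near
\(\log N\), we solve each subproblem in nearly linear time and save a factor of
about \(g^{D-1}\).

\medskip\noindent\textit{Why do signs need a new test?} A few residues of a
determinant usually reveal whether it vanishes. Coverage also depends on its
sign. We compare each subproblem with an earlier one, use residues to locate
the large disagreements, and pass to a better match. Every round halves the
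bound on the number of disagreements (Lemma~\ref{lem:signs}).

\section{Cutting the space of centres}\label{sec:cut}
We use two tools from real algebraic geometry~\cite[Chapters~7, 13 and~14]{BPR}.
First, a fixed first-order formula over the reals with integer coefficients is
equivalent to a Boolean combination of sign conditions on fixed integer
polynomials. Its truth can therefore be tested in constant time. Second, \(u\)
polynomials of bounded degree in \(k\) real variables realise at most
\(u^k2^{O(k)}\) sign vectors, and these can be listed with \(u^{k+1}2^{O(k)}\)
arithmetic operations and comparisons. For integer coefficients of \(\tau\)
bits, the numbers in this computation have \(\tau2^{O(k)}\) bits.

\subsection{Lifting the centres to a paraboloid}\label{sec:lift}
Let \(R>0\) be the radius and put \(d=D+1\). For \((c,z)\in\R^d\) and a site
\(p\), define
\[
 q(c,z)=\norm c^2-z,\qquad \ell_p(c,z)=z-2p\cdot c+\norm p^2-R^2 .
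\]
The function \(q\) is convex, \(\ell_p\) is affine, and
\(q+\ell_p=\norm{c-p}^2-R^2\). On the paraboloid \(\Sigma_\eps=\{q=\eps\}\) we
thus have
\[
 \ell_p\le0\quad\Longleftrightarrow\quad\norm{c-p}^2\le R^2+\eps .
\]
We call \(\{\ell_p=0\}\) the \emph{hyperplane of} \(p\). A point \((c,z)\) lies
\emph{over} \(c\).

We work on \(\Sigma=\Sigma_\eps\) for a positive infinitesimal \(\eps\). This
means that every test and every assertion involving \(\eps\) is read as
holding for all sufficiently small \(\eps>0\). Each such test is again a
first-order formula, so it costs constant time. No stored number will depend on
\(\eps\). The convention has two useful consequences.
\begin{itemize}
\item[(E1)] A set of sites fits in a ball of squared radius \(R^2+\eps\) only
if it fits in a ball of radius \(R\).
\item[(E2)] The paraboloid \(\Sigma\) is transversal to each of the finitely
many flats we consider, because \(q\) has at most one critical value on a flat.
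Consequently, if \(x\in\Sigma\) lies in the relative interior of a face \(G\)
of one of our polytopes, then \(\Sigma\) meets the relative interior of every
face containing \(G\), arbitrarily near \(x\). To see this, step from \(x\) into
the larger face and restore the value of \(q\) by sliding parallel to \(G\).
\end{itemize}

\subsection{From one simplex to a tree of cells}
The \emph{patch} of an open \(d\)-simplex \(\Delta\) is \(\Delta\cap\Sigma\). We
call \(\Delta\) a \emph{cell} if its patch is nonempty and connected. Its
\emph{conflict list} consists of the sites whose hyperplanes meet the patch.
For every other site, \(\ell_p\) has one strict sign on the patch, and we call
the site \emph{inner} if that sign is negative. The \emph{offset} of the cell is
the total weight of its inner sites. Whether one site is listed or inner can be
tested in constant time from that site and \(\Delta\).

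\begin{lemma}[Cutting for spheres]\label{lem:cut}
There are constants \(\rho\ge2\) and \(\beta\ge1\) with the following property.
For any \(N\) sites, possibly repeated, any radius and any box
\(W\subset\R^D\), there is a forest of cells with levels
\(0,\ldots,J=\lfloor\log_\rho N\rfloor\) such that:
\begin{enumerate}
\item[(a)] Level \(j\) has \(O(\rho^{Dj})\) cells, each with at most
\(N/\rho^j\) conflicts.
\item[(b)] Each cell has \(O(1)\) children, and they lie inside it.
\item[(c)] Outside a finite union of hyperplanes, every point of \(\Sigma\) over
\(W\) lies in a cell of every level.
\item[(d)] The roots take constant time to compute. The children of a cell with
\(k\) conflicts take two passes over its list, \(O(1+k\log^\beta(k+2))\) time
and \(O(\log^\beta(k+2))\) extra words.
\end{enumerate}
\end{lemma}
Appendix~\ref{app:cut} gives the construction. Put \(k_j=N/\rho^j\). Since
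\(D\ge2\), building the forest down to a level \(j_0\), with the lists
available, costs
\begin{equation}\label{eq:sum}
 \sum_{j\le j_0}O\bigl((N/k_j)^Dk_j\log^\beta(k_j+2)\bigr)
 =O\!\left(\frac{N^D\log^\beta(k_{j_0}+2)}{k_{j_0}^{D-1}}\right).
\end{equation}
This also pays for filtering each child's list from its parent's list and
updating the offset.

\subsection{Which points of a cell must be tested?}
Consider a finite family of affine functions on \(\R^d\) and a level set
\(\Sigma'\) of \(q\). Let \(F\) be the common zero set of at most \(d\) of the
functions. The lexicographically least and greatest points of
\(F\cap\Sigma'\), when they exist, are \emph{candidates}.

\begin{lemma}[Finite candidates]\label{lem:cand}
Let \(\Pi\) be the part of \(\Sigma'\) on which all functions of some subfamily
are nonpositive. If \(\Pi\) is nonempty and bounded, it contains a candidate.
\end{lemma}
\begin{proof}
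Choose \(x\in\Pi\) at which as many functions of the subfamily as possible
vanish. Their common zero set \(F\) is cut out by at most \(d\) of them. At
every point of \(F\cap\Pi\) the other functions are negative, by the choice of
\(x\). So \(F\cap\Pi\) is both open and closed in \(F\cap\Sigma'\). It contains
the component of \(x\), which must therefore be bounded.

If \(F\) contains the \(z\)-direction, then \(F\cap\Sigma'\) is a graph over an
affine subspace of \(\R^D\), and boundedness makes it one point. Otherwise \(z\)
is an affine function of \(c\) on \(F\), and \(F\cap\Sigma'\) lies over a point
or a sphere of an affine subspace. Such a set is connected or has two points.
In each case the component of \(x\) contains the least or the greatest point.
\end{proof}

\section{Exact placement with little memory}\label{sec:space}
\begin{proof}[Proof of Theorem~\ref{thm:space}]
Take \(R=1\), and let \(W\) contain all points within distance two of a site.
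Visit the forest depth first. A cell of level \(J\) has fewer than \(\rho\)
conflicts. Form the candidates on \(\Sigma\) for its listed functions
\(\ell_p\) and its \(d+1\) facet functions. Give each candidate in
\(\overline\Delta\) a \emph{score}: the offset plus the weight of the listed
sites with \(\ell_p\le0\) there. This takes constant time per cell.

\emph{The best score is the optimum.} By (E2), a scored candidate lies in the
closure of the patch, so it satisfies \(\ell_p\le0\) for every inner site. By
(E1), its score is at most the optimum.

Conversely, let an optimal centre \(c^*\) cover the nonempty set \(S^*\). All
points of \(\Sigma\) near the one over \(c^*\) satisfy \(\ell_p<0\) for
\(p\in S^*\). By Lemma~\ref{lem:cut}(c), one of them lies in a cell of level
\(J\). Every site of \(S^*\) is inner or listed for that cell. Apply
Lemma~\ref{lem:cand} to its facet functions and the listed sites of \(S^*\).
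The resulting candidate scores at least the weight of \(S^*\).

\emph{Removing the infinitesimal.} Store the flat \(F\) of the best candidate
and whether that candidate is the least or the greatest point. If \(F\) is a
vertical line, the centre does not depend on \(\eps\). Otherwise the centre has
the form \(c_0+\sqrt{r^2+\eps}\,v\), where \(c_0\), \(r\ge0\) and the unit vector
\(v\) are computed from \(F\) in constant time. Return the limit \(c_0+rv\). The
closed coverage inequalities survive the limit, so this centre is optimal. One
scan writes out its covered indices and weight.

\emph{Time and memory.} Let \(j_0\) be the first level with
\(N/\rho^{j_0}\le s\). Above that level we store no lists. Whenever
Lemma~\ref{lem:cut}(d) needs a pass over a list, we scan the input and test each
site against the cell. At level \(j_0\), one scan computes the offset and
stores the list. Below it we filter the parent's list.

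Levels \(0,\ldots,j_0\) contain \(O((N/s)^D)\) cells, so the scans cost
\(O(N^{D+1}/s^D)\). Everything else costs \(O(N^D)\) by~\eqref{eq:sum}. The
lists stored along the current branch have sizes at most
\(s,s/\rho,s/\rho^2,\ldots\). The branch also holds \(O(\log N)\) waiting cells,
and one split uses \(O(\log^\beta N)\) words. The total is \(O(s)\). Taking
\(s=\lceil N^{1/D}\rceil\) gives the first assertion.
\end{proof}

\section{Recognising many signs at once}\label{sec:signs}
Put \(\lambda=\lceil\log_2N\rceil\) and \(\mu=\lceil\log_2\lambda\rceil\). The
next lemma concerns almost \(\lambda\) integers of \(O(\lambda)\) bits each. It
recognises the signs of polynomially many expressions in them, in time close to
the cost of reading them.

\begin{lemma}[Recognising a sign vector]\label{lem:signs}
For every constant \(b\) there is a constant \(\gamma>0\) with the following
property. Let \(n\le\gamma\lambda/\mu^4\). Fix at most \(\lambda^b\) integer
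polynomials in \(n\) variables, whose degrees, numbers of terms and absolute
coefficients are at most \(b\). Queries are integer vectors in
\([-N^b,N^b]^n\), given as indices. A deterministic structure answers each query
with a pointer to a stored query, possibly itself, at which all the polynomials
have the same signs. It stores at most \(\sqrt N\) queries and uses
\(O(\sqrt N)\) words. It takes \(O(\lambda\mu)\) time per query, plus
\(O(\sqrt N)\) time in total.
\end{lemma}

\subsection{Evaluating long polynomials by residues}
The structure will evaluate polynomials with many terms and large coefficients.
The number of terms does not affect the query time.

\begin{lemma}[Batch evaluation]\label{lem:batch}
Let \(n,u\le\lambda/\mu^2\). Let \(G_1,\ldots,G_u\) be integer polynomials in
\(n\) variables that can be evaluated modulo an \(O(\mu)\)-bit prime in
\(\lambda^{O(1)}\) time. Suppose that their values at all queries have
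\(O(\lambda)\) bits. After \(N^{o(1)}\) time of preprocessing, all \(u\) values
at a query can be computed in \(O(\lambda)\) time.
\end{lemma}
\begin{proof}
Choose \(O(\lambda/\mu)\) primes between \(\lambda\) and \(\lambda^2\) whose
product \(Q\) exceeds twice every absolute value in question. Let \(w\) be a
power of two in \([\lambda/\mu^2,2\lambda/\mu^2)\). A \emph{row} packs \(w\)
residues into \(O(\lambda/\mu)\) bits. Any easily computed function of one or
two rows can thus be tabulated in \(N^{o(1)}\) time. In particular, a
\(w\times w\) array of residues can be transposed with \(O(w\log w)\) lookups:
for each bit position, exchange that bit between row and column numbers, two
rows at a time.

Divide the primes into \(O(\mu)\) batches of at most \(w\), and treat each batch
as follows.
\begin{enumerate}
\item Compute one row of residues per variable. For this, cut the variable into
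\(O(\mu)\) pieces no longer than a row, look up the residues of each piece in
its place value, and add these rows by lookups.
\item Transpose. Each row now holds all variables modulo one prime.
\item For each prime, one lookup gives the row of all \(u\) values modulo that
prime.
\item Transpose again. For each polynomial, one lookup gives this batch's
contribution to its Chinese remainder sum.
\end{enumerate}
A batch costs \(O(w\mu)\), so all batches cost \(O(w\mu^2)=O(\lambda)\). Finally
reduce each sum modulo \(Q\) into \((-Q/2,Q/2]\).
\end{proof}

\subsection{Halving the disagreements}
\begin{proof}[Proof of Lemma~\ref{lem:signs}]
Replace each polynomial \(f\) by \(2f-1\) and \(2f+1\). Their signs determine
the sign of \(f\) at an integer point, and neither vanishes there. Repeat
polynomials until there are \(m=2^h\), where \(h=O(\mu)\), and name them \(f_i\)
for \(i\in\{0,1\}^h\). Fix \(K=O(\lambda)\) such that \(1\le|f_i(x)|<2^K\) at
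all queries. For \(0\le t\le h+1\) and real vectors \(x,y\), put
\[
 \theta_t=(16m)^{t-h-2},\qquad
 E_t(x,y)=\{i:\ |f_i(x)-f_i(y)|>\theta_t|f_i(y)|\}.
\]
Say that \(x\) is \emph{\(t\)-close} to \(y\) if \(|E_t(x,y)|\le m/2^t\). Every
vector is \(0\)-close to every other. If \(x\) is \((h+1)\)-close to \(y\), then
\(E_{h+1}(x,y)\) is empty. Since \(\theta_{h+1}<1\), the two vectors then give
the same signs.

We grow a tree of depth \(h+1\). Each node stores a query, and the root stores
the first one. We maintain this invariant:
\begin{quote}
A query that reaches a node of depth \(t\) is \(t\)-close to the query stored
there.
\end{quote}
The answer is the query stored at the last node reached. Fix a node of depth
\(t\le h\), with stored query \(y\), and write \(e=m/2^t\) and
\(\theta=\theta_t\).

\paragraph{Which pairs must the node separate?}
Call a pair of real vectors \((x,x')\) \emph{bad} if both are \(t\)-close to
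\(y\), but \(x\) is not \((t+1)\)-close to \(x'\). For a bad pair put
\[
 A=E_t(x,y)\cup E_t(x',y),\qquad B=E_{t+1}(x,x').
\]
Then \(|A|\le2e\) and \(|B|>e/2\). For every \(i\in B\), some
\(x''\in\{x,x'\}\) satisfies
\begin{equation}\label{eq:large}
 |f_i(x'')-f_i(y)|>4m\theta\,|f_i(y)| .
\end{equation}
Otherwise \(|f_i(x)-f_i(x')|\le8m\theta|f_i(y)|\), and
\(|f_i(x')|\ge|f_i(y)|/2\) because \(4m\theta\le1/2\). Together these contradict
\(i\in B\), since \(\theta_{t+1}=16m\theta\). In particular \(B\subseteq A\).

A set \(I\subseteq\{0,1\}^h\) \emph{separates} the pair if \(I\cap A\) consists
of one index, and that index is in \(B\). Let \(I\) be the solution set of
\(\log_2(4e)\) uniformly random affine equations over \(\mathbb F_2\). Indices
enter \(I\) with probability \(1/(4e)\), pairwise independently. Hence \(I\)
separates a given bad pair with probability at least
\[
 \frac{|B|}{4e}\Bigl(1-\frac{|A|}{4e}\Bigr)\ge\frac1{16}.
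\]
There are only \(2^{O(h^2)}=N^{o(1)}\) such systems of equations.

The three sets \(E_t(x,y)\), \(E_t(x',y)\) and \(B\) are determined by the signs
of \(3m\) polynomials in the \(2n\) unknowns \((x,x')\), obtained by squaring
their defining inequalities. These polynomials have bounded degree and
coefficients of \(O(\lambda)\) bits. So bad pairs give only \(2^{O(n\mu)}\)
different pairs \((A,B)\), and we can list them in \(N^{o(1)}\) time. Repeatedly
choose a system that separates at least a sixteenth of those remaining. This
yields \(O(n\mu)\) \emph{test sets} such that every bad pair is separated by one
of them.

\paragraph{What does a query record?}
Define \(k_i\) by \(2^{k_i}\le|f_i(y)|<2^{k_i+1}\). For each test set \(I\) and
each bit position \(v\le h\), put
\[
 V_i(x)=4^{K-k_i}\bigl(f_i(x)-f_i(y)\bigr)^2,\qquad
 G_{I,v}(x)=\sum_{i\in I}(-1)^{i_v}V_i(x).
\]
There are \(O(n\mu^2)\) polynomials \(G_{I,v}\), which is at most
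\(\lambda/\mu^2\) for small \(\gamma\). Their values at queries have
\(O(\lambda)\) bits, so Lemma~\ref{lem:batch} evaluates them all in
\(O(\lambda)\) time.

Let \(j(I)\in\{0,1\}^h\) have bit \(v\) equal to one exactly when
\(G_{I,v}(x)<0\). Evaluate \(f_{j(I)}(x)\) directly. The \emph{transcript} of
\(x\) records, for every test set, the index \(j(I)\) together with the sign,
binary length and leading \(\kappa\) bits of this value. Here
\(\kappa=O(\mu^2)\) is chosen so that \(2^{1-\kappa}\le\theta_0\). The transcript
has \(O(n\mu^3)\) bits. Assembling it takes \(O(\mu)\) time per test set, and so
\(O(\lambda)\) time in all.

\paragraph{A bad pair of queries has two different transcripts.}
Suppose that \((x,x')\) is bad but the transcripts agree. Take a test set with
\(I\cap A=\{i\}\) and \(i\in B\), and take \(x''\) from~\eqref{eq:large}. Then
\[
 V_i(x'')>4^K\cdot16m^2\theta^2,\qquad
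 V_{i'}(x'')\le4^{K+1}\theta^2\quad(i'\in I,\ i'\ne i).
\]
The term \(V_i(x'')\) exceeds the sum of the others, so it decides the sign of
every \(G_{I,v}(x'')\). Thus \(j(I)=i\) for \(x''\), and hence for both queries.
The values \(f_i(x)\) and \(f_i(x')\) now share their sign, length and leading
\(\kappa\) bits. This gives
\(|f_i(x)-f_i(x')|\le2^{1-\kappa}|f_i(x')|\), contrary to \(i\in B\).

\paragraph{Moving to a child.}
The children of the node are indexed by transcripts. If the child for \(x\) does
not exist, create it and store \(x\) there. If it exists, it stores a query
\(x'\) that reached the present node with the same transcript. The pair
\((x,x')\) is not bad, so \(x\) is \((t+1)\)-close to \(x'\). The invariant holds
in both cases.

A query takes \(h+1\) steps of \(O(\lambda)\) time. The tree has at most
\(2^{O(n\mu^4)}\) nodes, which is at most \(N^{1/3}\) for small \(\gamma\).
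Building the test sets, tables and child array of one node takes \(N^{o(1)}\)
time and words. This proves the remaining bounds.
\end{proof}

\section{Placement in less than \texorpdfstring{\(N^D\)}{N\^{}D} time}\label{sec:time}
We stop the cutting when its lists are short enough for Lemma~\ref{lem:signs}.
The sites can be rounded at the start. The facets of deep cells may need far
more than \(O(\lambda)\) bits, so we round them too, inwards. A volume argument
shows that a good centre survives.

\begin{proof}[Proof of Theorem~\ref{thm:time}]
We first prove (i). Put \(\delta=N^{-a}\).

\paragraph{Rounding the sites.}
In each coordinate, sort the values and shorten every gap longer than four to
length four. A set of diameter less than four, before or after this change, is
merely translated. So the same sets fit in balls of each radius below two. We
may now assume that all coordinates lie in \([0,4N]\).

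Let \(\zeta\) be the largest power of two not exceeding \(\delta/(16D)\). Round
each coordinate to a multiple of \(\zeta\) by binary search. Each site moves by
at most \(\delta/16\). Choose a multiple \(R\) of \(\zeta\) in
\([1+\delta/2,1+3\delta/4]\), and put \(W=[-3,4N+3]^D\). Two facts follow.
\begin{itemize}
\item If some rounded sites fit in a ball of radius \(R\), their originals fit
in a ball of radius \(1+\delta\).
\item There are a set \(S^*\) of \(M(P)\) rounded sites and a cube
\(Z\subset W\) of side \(\zeta\), such that every point of \(Z\) is at distance
less than \(R\) from every site of \(S^*\). Take \(Z\) about an optimal centre.
\end{itemize}
Apply Lemma~\ref{lem:cut} to the rounded sites with unit weights, the radius
\(R\) and the box \(W\). Choose \(g=\Theta(\lambda/\mu^4)\), with a small enough
constant. Stop at the first level where \(N/\rho^j\le g\), and call its
\(O((N/g)^D)\) cells \emph{leaves}. A depth-first traversal with stored lists
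uses \(O(N)\) words.

\paragraph{Rounding a leaf.}
Write a leaf as \(\{\phi_0<0,\ldots,\phi_d<0\}\). Scale each affine function
\(\phi\) so that its largest absolute coefficient, including the constant term,
is one. Let \(\eta=N^{-C}\), where the constant \(C\) is chosen below. Points of
\(\Sigma_0\) over \(W\) have coordinates \(O(N^2)\). With \(O(\lambda)\)
comparisons we can therefore round the coefficients and raise the constant
term, obtaining \(\phi'\) with dyadic coefficients of \(O(\lambda)\) bits and
\[
 \phi<\phi'<\phi+\eta\qquad\text{on the part of \(\Sigma_0\) over \(W\).}
\]
Call a point of that part \emph{admissible} if all \(\phi'_i\le0\) there. The
\emph{local value} of the leaf is the largest number of listed sites with
\(\ell_p\le0\) at one admissible point, or \(-\infty\) if there is no such
point. Its \emph{score} is its offset plus its local value.

An admissible point \(x\) lies in the open simplex. The point of \(\Sigma\) just
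below it lies in the patch, so \(\ell_p(x)\le0\) for all inner sites. Every
finite score thus counts a set of rounded sites that fits in a ball of
radius~\(R\).

\paragraph{Some leaf scores at least \(M(P)\).}
Let \(1/\nu=O(N^D)\) be twice the total number of leaf facets. For one facet
function write
\[
 \psi(c)=\phi(c,\norm c^2)=\alpha_*\norm c^2+\alpha_1c_1+\cdots+\alpha_Dc_D+\alpha_0 .
\]
Suppose that \(|\psi|\le\eta\) on at least a fraction \(\nu\) of \(Z\). In each
coordinate direction \(j\), some line meets this subset in length at least
\(\nu\zeta\). It contains three points of the subset at mutual distances at least
\(\nu\zeta/3\). Interpolation at those points gives
\(|\alpha_*|,|\alpha_j|=O(\eta N/(\nu\zeta)^2)\). Evaluating \(\psi\) at one
point of the subset then gives \(|\alpha_0|=O(\eta N^3/(\nu\zeta)^2)\). For large
\(C\), all coefficients would be smaller than one, contrary to our scaling.

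Hence, on at least half of \(Z\), we have \(|\psi|>\eta\) for every facet of
every leaf. Choose such a centre \(c\) for which \(x=(c,\norm c^2)\) also avoids
the hyperplanes of Lemma~\ref{lem:cut}(c). The point of \(\Sigma\) just below
\(x\) lies in some leaf. For that leaf all \(\phi_i(x)<-\eta\), so \(x\) is
admissible. Each site of \(S^*\) has \(\ell_p(x)<0\) and is therefore inner or
listed. The leaf scores at least \(|S^*|=M(P)\).

\paragraph{Reading the local value from signs.}
Describe a leaf by its listed functions \(\ell_p\), its functions \(\phi_i'\)
and the \(2D\) functions defining \(W\). Pad the list to length \(g\) with the
constant function one. Multiplying by powers of two makes all coefficients
integers of \(O(\lambda)\) bits. The description is a vector of \(O(g)\) such
integers.

By Lemma~\ref{lem:cand}, a finite local value is attained at a candidate on
\(\Sigma_0\). The local value is therefore determined by the statements ``this
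candidate exists, and that function is nonpositive there.'' Each statement is a
fixed first-order formula in the coefficients of at most \(d+1\) functions.
Eliminating quantifiers gives a list of \(g^{O(1)}\) integer polynomials of
bounded size, the same for every leaf, whose signs determine the local value.

Submit each leaf's vector to Lemma~\ref{lem:signs}. For each stored query,
compute the local value once by testing all candidates, in \(g^{O(1)}\) time.
Every other leaf reads its value through the returned pointer. Together
with~\eqref{eq:sum}, the total time is
\[
 O\!\left(N\lambda+\sqrt N\,g^{O(1)}+\frac{N^D\log^\beta g}{g^{D-1}}
      +\frac{N^D}{g^D}\,\lambda\mu\right)
 =\frac{N^D\mu^{O(1)}}{\lambda^{D-1}} .
\]
For the best leaf, test the candidates directly and scan for the inner sites.
This recovers a set \(S\) with \(|S|\ge M(P)\). Return the smallest ball
enclosing the original sites of \(S\), which takes linear time~\cite{Meg}. Its
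radius is at most \(1+\delta\). This proves (i).

\paragraph{Exact answers for rational sites.}
The smallest enclosing ball of any subset passes through at most \(D+1\)
affinely independent sites and has its centre in their affine hull. That centre
solves a linear system of bounded size. In case (ii), the squared radius is
thus a fraction with denominator at most \(N^{a'}\), where \(a'\) depends only
on \(a\) and \(D\). If it exceeds one, it is at least \(1+N^{-a'}\). Run (i) with
exponent \(a'+2\). The returned squared radius is smaller than \(1+N^{-a'}\),
hence at most one. The unit ball with the same centre is optimal, and a last
scan lists its sites.
\end{proof}

\subsection{When is the answer exact for real sites?}
Let \(r_k\) be the least radius of a ball that covers \(k\) sites.

\begin{corollary}[Away from the critical radii]\label{cor:real}
For fixed \(D\ge2\) and \(a\ge1\), one deterministic algorithm with \(O(N)\)
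extra words finds an optimal unit ball for every real input in \(O(N^D)\) time.
It runs within the time of Theorem~\ref{thm:time} whenever none of
\(r_1,\ldots,r_N\) is within \(N^{-a}\) of one.
\end{corollary}
\begin{proof}
Put \(\delta=N^{-a}\). Run Theorem~\ref{thm:time}(i) once as stated and once,
after rescaling, for the radius \(1/(1+\delta)\). The first ball covers at least
\(M(P)\) sites. The second has radius at most one. If their counts agree, the
unit ball with the second centre is optimal. Otherwise use
Theorem~\ref{thm:space}. Both counts lie between the optima for radii
\(1-\delta\) and \(1+\delta\), so they agree under the stated condition.
\end{proof}
After rescaling, the same algorithm serves any prescribed radius. For each real
point set, the radii in \([1,2]\) that can force the slower branch have total
measure \(O(N^{1-a})\).

\section{Related work and conclusions}\label{sec:context}
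The closest result is \Pet's~\cite{Pet}. Its depth-first search with conflict
lists and offsets is also the frame of our algorithms.

\subsection{Cuttings, workspace and logarithmic savings}
Chazelle~\cite{Cha} introduced hierarchical cuttings for hyperplanes, including
the accounting by vertex-rich and vertex-poor cells that we follow.
Wang~\cite{Wang} adapted them to circular arcs, and~\cite{Pet} treats degenerate
circle arrangements in linear workspace. Lifting spheres to hyperplanes is
classical, but cutting all of \(\R^{D+1}\) costs an extra power of \(r\). Our
addition is Lemma~\ref{lem:split}, which covers a vertex-free part of the
paraboloid with polynomially fewer cells. It rests on the bound of Aronov,
Matou\v sek and Sharir~\cite{AMS} for sums of squared cell complexities.

Recomputing small subproblems by scanning the input is the idea behind the
time-space trade-offs for \(k\)-SUM of Lincoln, Vassilevska Williams, Wang and
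Williams~\cite{LVWW}. Theorem~\ref{thm:space} applies it to geometric cells.

Baran, Demaine and P\v atra\c scu~\cite{BDP} combined hashing and word packing
for integer 3SUM. Chan~\cite{Chan} obtained logarithmic savings for real 3SUM
and several geometric problems. Br\"onnimann, Emiris, Pan and Pion~\cite{BEPP}
compute the signs of individual predicates from residues. The use of the small
number of realisable sign vectors goes back to Fredman~\cite{Fre}; see also Chan
and Zheng~\cite{CZ}. Inside Lemma~\ref{lem:signs}, we borrow isolation by affine
equations from Valiant and Vazirani~\cite{VV}, and reading an isolated index bit
by bit from group testing~\cite{CM}.

\subsection{Lower bounds}
\Pet~\cite[Section~5]{Pet} reduces the largest number of integer points on a
hyperplane to ball placement. Polynomially bounded points give sites of the kind
in Theorem~\ref{thm:time}(ii), so our time bound holds for that problem too. This
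is consistent with the affine-degeneracy hypothesis used there, which excludes
only a saving in the exponent. Other evidence has weakened. Alman and
Vassilevska Williams~\cite{AV} refuted the 3SUM hypothesis. Fischer~\cite{FisA}
then based the hardness of planar depth on detecting arithmetic progressions,
and later refuted that hypothesis as well~\cite{FisB}. We do not know how to
apply those algorithms to ball placement.

\subsection{Concluding remarks}
The statement one would most like is an exact \(o(N^D)\) bound for every real
input, or even \(O(N^{D-\eps})\) for a constant \(\eps>0\). We have neither
proved nor refuted it. Our tree of stored queries stays small because a nonzero
predicate has only \(O(\log N)\) possible binary lengths. Real predicates have no
such bound. Can one compare two subproblems without recording those scales? A
smaller question remains even for rational sites in the plane: can the factors
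of \(\log\log N\) be removed?

\appendix
\section{Constructing the cutting without general position}\label{app:cut}
We prove Lemma~\ref{lem:cut}. A \emph{vertex} of a cell is an ordered \(D\)-tuple
of sites whose hyperplanes intersect in a line that meets the patch. The main
step is to show that a sample without vertices needs few children.

\subsection{Making patches connected}
\begin{lemma}[Connected patches]\label{lem:conn}
In constant time, a \(d\)-simplex can be divided into at most \(2^d\) simplices,
each with an empty or connected patch.
\end{lemma}
\begin{proof}
Call a corner \emph{outer} if \(q>0\) there. Suppose that the minimum of \(q\) on
an edge between two outer corners is nonpositive. Divide the simplex in two at
the minimiser. Each half has one outer corner fewer, so repeating this leaves
at most \(2^d\) pieces. In a final piece \(\Delta\), we have \(q>\eps\) along
every edge between outer corners.

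The set \(O=\overline\Delta\cap\{q>\eps\}\) is path-connected or empty. Indeed,
from a point inside a face of positive dimension, convexity gives a direction
in that face along which \(q\) does not decrease. Following it reaches a smaller
face, and eventually an outer corner. The outer corners are joined within \(O\).

If the patch is nonempty, choose \(o\in\Delta\) with \(q(o)<\eps\). For
\(x\in O\), the segment from \(o\) to \(x\) crosses \(\Sigma\) exactly once, at a
point of the open simplex. This defines a continuous map from \(O\) to the patch.
It is onto, because \(q>\eps\) just beyond any point of the patch on a ray from
\(o\). So the patch is connected.
\end{proof}
For the roots, take a simplex whose interior contains the part of \(\Sigma_0\)
over \(W\). Apply Lemma~\ref{lem:conn} and keep the pieces with nonempty patches.

\subsection{Splitting a cell with a sample}
\begin{lemma}[Local split]\label{lem:split}
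Let \(\Delta\) be a cell with patch \(\Omega\), and let \(T\) consist of the
hyperplanes of at most \(t\) listed sites, where \(t\ge2\). In \(O_t(1)\) time we
can construct cells inside \(\Delta\) whose patches are disjoint, miss the
members of \(T\), and cover \(\Omega\) outside finitely many hyperplanes. If
these sites form no vertex of \(\Delta\), the number of cells is
\(O(t^{D-1/(5d)})\), with a constant depending only on \(D\).
\end{lemma}
\begin{proof}
The members of \(T\) cut \(\Delta\) into open polytopes. Call those meeting
\(\Omega\) \emph{chambers}. A member of \(T\) is a \emph{wall} of a chamber \(C\)
if it supports a facet of \(C\) whose relative interior meets \(\Omega\). Put
\(\tau=t^{1/(2d)}\). Call \(C\) \emph{light} if it has at most \(\tau\) walls,
and \emph{heavy} otherwise. For a heavy chamber put \(C'=C\). For a light one,
let \(C'\supseteq C\) be the intersection of \(\Delta\) with just the open
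halfspaces that contain \(C\) and are bounded by its walls.

We claim that \(C\cap\Omega\) is open and closed in \(C'\cap\Omega\). It is
clearly open. A point of \(\Omega\) on the boundary of \(C\) lies in a facet
supported by a member of \(T\). By (E2), the relative interior of that facet
meets \(\Omega\). This member is therefore a wall, and the point is not in
\(C'\). The claim follows.

\paragraph{The construction.}
A \emph{dissection} of a polytope is a cover by simplices that have disjoint
interiors and are spanned by its corners. For each chamber \(C\), find a
smallest dissection of the closure of \(C'\) by exhaustive search. Apply
Lemma~\ref{lem:conn} to its simplices. By the claim, each resulting patch lies
inside \(C\) or misses \(C\). Keep the pieces whose patches are nonempty and lie
inside \(C\). These cells have the stated properties. It remains to count them
when the sample has no vertex.

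\paragraph{There are few chambers and walls.}
Let \(F\) be an intersection of members of \(T\), of codimension \(j\le D-1\);
allow \(F=\R^d\). By (E2), \(F\cap\Omega\) is a manifold. It has \(O(1)\)
components, being semialgebraic of bounded description. We show by downward
induction on \(j\) that deleting any members of \(T\) not containing \(F\) leaves
\(O(t^{D-1-j})\) components.

For \(j=D-1\), no such member meets \(F\cap\Omega\), since it would give a
vertex. For smaller \(j\), delete the members one at a time. By induction, the
earlier members cut the trace of a new one on \(F\cap\Omega\) into
\(O(t^{D-2-j})\) pieces. Each piece is a connected, relatively closed
hypersurface in one current component, so it adds at most one component. Summing
over at most \(t\) members completes the induction.

The case \(j=0\) gives \(O(t^{D-1})\) chambers. By the case \(j=1\), each member
of \(T\) meets \(\Omega\) in \(O(t^{D-2})\) pieces, and each piece borders two
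chambers. The chambers thus have \(O(t^{D-1})\) walls in total. In particular,
only \(O(t^{D-1}/\tau)\) chambers are heavy.

\paragraph{The dissections are small.}
For the analysis only, translate the members of \(T\) and the facets of
\(\Delta\) by small generic amounts. Each \(C'\) becomes a simple polytope. A
simple polytope with \(v\) corners has \(d!\,v\) flags, so a pulling triangulation
of it has at most \(d!\,v\) simplices. Let the translations tend to zero along a
sequence of fixed combinatorial type. Every corner converges to a corner of
\(C'\), and the nondegenerate limits of the simplices form a dissection. It
therefore suffices to count the corners of the perturbed polytopes.

For a light chamber there are \(O(\tau^d)=O(\sqrt t)\) corners, giving
\(O(t^{D-1/2})\) in all. The perturbed heavy chambers are distinct regions of one
arrangement of at most \(t+d+1\) hyperplanes. Aronov, Matou\v sek and
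Sharir~\cite{AMS} prove that, in an arrangement of \(u\) hyperplanes in \(\R^d\),
the squares of the numbers of faces of the regions sum to
\(O(u^d\log^{\lfloor d/2\rfloor-1}u)\). By the Cauchy--Schwarz inequality, the
heavy chambers have
\[
 O\Bigl(\sqrt{t^{D-1}/\tau}\,\sqrt{t^{D+1}\log^dt}\Bigr)
 =O\bigl(t^{D-1/(4d)}\log^{d/2}t\bigr)=O\bigl(t^{D-1/(5d)}\bigr)
\]
corners in all. Lemma~\ref{lem:conn} adds only a factor \(2^d\).
\end{proof}

\subsection{Choosing the sample and counting cells}
\begin{proof}[Proof of Lemma~\ref{lem:cut}]
We use two kinds of \emph{ranges} on a conflict list. For a simplex, the first
kind selects the sites whose hyperplanes meet its patch. For a cell and \(D-1\)
sites, the second kind selects the sites that complete a vertex. Each kind is
defined by a fixed first-order formula with boundedly many real parameters. By
the two tools of Section~\ref{sec:cut}, the ranges induce polynomially many
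subsets of any list, and we can enumerate those subsets in polynomial time.

For such ranges and any fixed \(\xi>0\), Bagchi, Chaudhary, Eppstein and
Goodrich~\cite{BCEG} compute a \(\xi\)-approximation deterministically in one
pass, with polylogarithmic time per item and polylogarithmic memory. This is a
multiset \(A\) of \(O(1)\) list entries in which the frequency of every range
differs by at most \(\xi\) from its frequency in the list.

By the net theorem of Haussler and Welzl~\cite{HW}, there is
\(t=O(\rho\log\rho)\), with \(t\ge\rho\), such that the following holds. With
probability at least \(1/2\), a sample of \(t\) independent draws from \(A\) hits
every range of the first kind whose frequency in \(A\) exceeds \(1/(2\rho)\). Call
such a sample a \emph{net}. Fix \(\rho\) so large that the bound in
Lemma~\ref{lem:split} is at most \(\rho^D/2\). Then put \(\xi=1/(8Dt^D)\), which
is at most \(1/(2\rho)\).

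\paragraph{The splitting rule.}
Take a cell of level \(j\), and count its \(k\) conflicts in one pass. If
\(k\le N/\rho^{j+1}\), its only child is itself. Otherwise compute \(A\) in a
second pass. Apply Lemma~\ref{lem:split} to every \(t\)-tuple from \(A\). Reject
a tuple if the conflicts of one of its children have frequency greater than
\(1/(2\rho)\) in \(A\). Among the others, choose one with the fewest children.

A net is never rejected, because the children's patches miss its hyperplanes.
So a choice exists, and each child has at most \(k(1/(2\rho)+\xi)\le k/\rho\)
conflicts. The work after computing \(A\) is constant. This proves (b), (c),
(d) and the list bound in (a).

\paragraph{The number of cells.}
Let \(X\) be the number of vertices of a cell that is split. Call the cell
\emph{poor} if \(X\le k^D/(8t^D)\), and \emph{rich} otherwise. A tuple of \(D\)
independent draws from its list is a vertex with probability \(X/k^D\). Replace
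the draws by draws from \(A\), one at a time. Ranges of the second kind show that
each replacement changes this probability by at most \(\xi\). For a poor cell,
\(t\) draws from \(A\) therefore contain a vertex with probability at most
\[
 t^D\bigl(X/k^D+D\xi\bigr)\le\tfrac14 .
\]
Some net thus has no vertex, and a poor cell has at most \(\rho^D/2\) children.

The patches on one level are disjoint, and a line meets \(\Sigma\) at most twice.
So the vertex counts on a level sum to at most \(2N^D\). A rich cell of level
\(j\) has \(X>(N/\rho^{j+1})^D/(8t^D)\). There are therefore \(O(\rho^{Dj})\) rich
cells, each with \(O(1)\) children. If \(C_j\) is the number of cells on level
\(j\), then
\[
 C_0=O(1),\qquad C_{j+1}\le\tfrac12\rho^DC_j+O(\rho^{Dj}).
\]
Dividing by \(\rho^{D(j+1)}\) shows that \(C_j/\rho^{Dj}\) stays bounded. This
completes the proof of (a).
\end{proof}

\section*{Glossary of terms}
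{\small
\noindent\textbf{Patch; cell.} The patch of an open simplex is its intersection
with the paraboloid \(\Sigma\). A cell is a simplex whose patch is nonempty and
connected.

\smallskip\noindent\textbf{Conflict list; inner site; offset.} A site is listed
if its hyperplane meets the patch. An unlisted site is inner if it is covered
throughout the patch. The offset is the weight of the inner sites.

\smallskip\noindent\textbf{Vertex; chamber; wall.} A vertex is a \(D\)-tuple of
sites whose common line meets the patch. A chamber is a region of a sample's
arrangement that meets the patch. Its walls are the sampled hyperplanes that
bound it on the patch.

\smallskip\noindent\textbf{Test set; transcript.} A test set is a group of
polynomials chosen to isolate one disagreement with a stored query. The
transcript records one index and one approximate value for each test set.
\par}

\end{document}
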